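\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Rc}{\check R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
\textbf{\LARGE Complete spectrum of $\mathcal{U}_q(\widehat{gl_n})$ lattice models for arbitrary anisotropy, diagonal or cyclic twist and inhomogeneities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20pt}

\begin{itemize}
\item[ ] \textbf{Abstract.} We characterize the transfer matrix spectrum of the fundamental $\mathcal{U}_q(\widehat{gl_n})$ chain, in each weight sector, for every $q^2\neq1$, every invertible diagonal twist and all inhomogeneities. The homogeneous periodic chain and the roots of unity are included. The criterion counts the solutions of the quantum spectral curve which are polynomial in the spectral parameter and in its logarithm. For $q$ not a root of unity, and under explicit ordering conditions which the homogeneous periodic chain satisfies, we prove that the transfer matrices generate the dual of each sector from one explicit covector. Each eigenvalue then has a single eigenvector in the sector. For the cyclic non-diagonal twists we obtain a homogeneous quantum spectral curve with one polynomial $Q$-function, which answers a question of Maillet and Niccoli.
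\end{itemize}

\tableofcontents

\section{Introduction}

In this paper we remove the genericity assumptions from the characterization of the spectrum of the fundamental $\mathcal{U}_q(\widehat{gl_n})$ chain given by Maillet and Niccoli \cite{MN}. Using the separation of variables (SoV) of \cite{MN0}, they describe the eigenvalues by a quantum spectral curve equation and show that each has a unique eigenvector. Their hypotheses are that $q$ is not a root of unity, that the twist is diagonal with simple spectrum, and that the parameters are in generic position. For non-diagonal twists they ask whether a homogeneous equation exists. This is so for $n=2$ \cite{NT}, while for higher rank an inhomogeneous equation was given in \cite{Hao}.

For rational chains, completeness at all inhomogeneities is known, with or without twist \cite{MTV,Tar,CLV}. For trigonometric chains the closest result is that of Rim\'anyi, Tarasov and Varchenko \cite[Appendix 5]{RTV}. They identify the algebra of the transfer matrices with the algebra of functions on a fiber of a discrete Wronski map, and prove that it is maximal commutative. A description of this kind, by $n$ polynomials, needs a non-resonant diagonal twist, and we claim no novelty in that case. The periodic chain, however, has resonant sectors for every $q$. Already for $n=2$ the second solution of Baxter's equation then contains a logarithm \cite{PS,BGJN}, and at roots of unity there are exact strings and degenerate levels \cite{FM,Bax,MLP}. Systems of equations meant to select the physical solutions for $n=2$ were proposed in \cite{BGJN,HJM}; the recent paper \cite{JLMT} describes their completeness as supported by numerical tests.

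We obtain three results. The main one, Theorem \ref{th:spec}, is a necessary and sufficient condition for a tuple of polynomials to be an eigenvalue in a given sector. It holds for all $n$, all $q^2\ne1$, all invertible diagonal twists and all inhomogeneities. Theorem \ref{th:sov} replaces the generic SoV statement by one with explicit conditions, which allow resonant twists and coinciding inhomogeneities. It implies that the homogeneous periodic chain has simple spectrum in every sector for all real $q\neq0,\pm1$. Theorem \ref{th:cyc} gives the homogeneous quantum spectral curve for the twists which permute the basis of $\C^n$ in a single cycle; these include the non-diagonal twists written in \cite{MN} for $n=3$. We do not treat the twists with several nontrivial cycles, which occur for composite $n$, and we do not compute the multiplicities of degenerate levels at roots of unity.

Several tools come from elsewhere. Segments and their elementary moves are due to Zelevinsky \cite{Zel}, and the coincidences of levels which they produce are of the type found in \cite{PaS}. The Yang--Baxter elements of the affine Hecke algebra are Cherednik's \cite{Che}. The matrix $Y$ of Appendix A is the Ruijsenaars--Schneider Lax matrix, as in \cite{Obl,BLZZ}, and our use of its dressed minors follows the idea of generation by minuscule monopole operators \cite{BFN}. The ordering conditions are of the type familiar from the cyclicity of tensor products \cite{AK,MTV}. The Hilbert series argument of section 4 adapts that of \cite{MTV}.

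The paper is organized as follows. Section 2 recalls the transfer matrices and states the SoV theorem. Section 3 characterizes the spectrum for diagonal twists, and section 4 for cyclic ones. Appendix A contains the Hecke algebra computations, and Appendix B two complements to section 3.

\section{Transfer matrices for diagonal twists}

Let $V=\C^n$, $n\ge2$, $q\in\C^*$ and $p=q^2\ne1$. Define $g\in\operatorname{End}(V\otimes V)$ by
\begin{equation}
g|ii\rangle=q|ii\rangle,\qquad g|ij\rangle=|ji\rangle,\qquad g|ji\rangle=|ij\rangle+(q-q^{-1})|ji\rangle\qquad(i<j),
\end{equation}
so that $g-g^{-1}=q-q^{-1}$. With $P$ the permutation, set $R(u,z)=P(ug-zg^{-1})$. Up to a scalar and a diagonal gauge transformation, this is the principal gradation $R$-matrix used in \cite{MN}, with $u=\lambda^2$ and $z=\xi^2$. For $z_a\in\C^*$ and $K=\operatorname{diag}(k_1,\dots,k_n)$ invertible, put
\begin{equation}
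M(u)=K_0R_{0N}(u,z_N)\cdots R_{01}(u,z_1),\qquad \varphi(u)=\prod_{a=1}^N(u-z_a).
\end{equation}
The space $\cH=V^{\otimes N}$ is the sum of the sectors $\cH_\nu$, spanned by the words in which the color $i$ occurs $\nu_i$ times. We write
\begin{equation}
\kappa_i=k_iq^{-\nu_i},\qquad \Rc_a(u,z)=\frac{ug_a-zg_a^{-1}}{qu-z/q},
\end{equation}
where $g_a$ is $g$ acting on the sites $a,a+1$.

\subsection{Basic properties of the fused transfer matrices}

Let $T_m(u)$, $1\le m\le n$, be the trace of $M(u)M(u/p)\cdots M(u/p^{m-1})$ over the $m$-th $q$-exterior power of $V$, divided by its central factor $\prod_{j=1}^{m-1}\varphi(u/p^j)$. Put $T_0=\varphi$ and $T_{n+1}=0$. We use the following standard properties, see \cite{KRS,KNS} and \cite[Proposition 4.1]{MN}. Being polynomial identities, they hold at roots of unity too.

\begin{proposition}
The $T_m(u)$ commute and preserve each $\cH_\nu$. They are polynomial in $z_a$, $k_i$, $q^{\pm1}$, and of degree at most $N$ in $u$. The matrix $\Rc_a(z_a,z_{a+1})$ intertwines them with the transfer matrices in which $z_a,z_{a+1}$ are exchanged. On $\cH_\nu$,
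\begin{gather}
T_0(u)=\varphi(u),\qquad T_n(u)=\kappa_1\cdots\kappa_n\,\varphi(pu),\label{ends}\\
\sum_{m=0}^n(-y)^{-m}\frac{T_m(u)}{\varphi(u)}=
\begin{cases}\prod_i(1-\kappa_i/y)&\text{at }u=0,\\ \prod_i(1-\kappa_ip^{\nu_i}/y)&\text{at }u=\infty,\end{cases}\label{asym}\\
T_1(z_a)\,T_{m-1}(z_a/p)=\varphi(z_a/p)\,T_m(z_a),\qquad 1\le m\le n+1.\label{fus}
\end{gather}
\end{proposition}

An \emph{eigenvalue} will always be a joint eigenvalue $t=(t_0(u),\dots,t_n(u))$. We pass to special parameters by the following remark.

\begin{lemma}\label{lem:clos}
Let commuting matrices depend regularly on a point of an irreducible affine variety $\mathcal P$. The set $\Sigma$ of pairs (point, joint eigenvalue) is Zariski closed, and its part over any Zariski dense subset of $\mathcal P$ is Zariski dense in $\Sigma$.
\end{lemma}

\begin{proof}
$\Sigma$ is the spectrum of the algebra generated by the matrices over $\C[\mathcal P]$. This algebra is finite and torsion free, so every component of $\Sigma$ maps finitely onto $\mathcal P$.
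\end{proof}

In particular the set of eigenvalues depends on the $z_a$ only through $\varphi$, and a limit of eigenvalues is an eigenvalue.

\subsection{SoV covectors generated by the transfer matrices}

Let $\langle S|$ be the covector on $\cH_\nu$ whose value on a word is $q$ raised to the number of its inversions. Up to a scalar, it is the only one with $\langle S|g_a=q\langle S|$ for all $a$. Consider the conditions
\begin{align*}
&(\mathrm Z)&& z_a\ne pz_b&&\text{for }a<b,\\
&(\mathrm Z_0)&& z_a\ne pz_b&&\text{for all }a,b,\\
&(\mathrm K)&& k_i/k_j\notin\{q^{|\nu_i-\nu_j|+2},q^{|\nu_i-\nu_j|+4},\dots,q^{\nu_i+\nu_j}\}&&\text{for }i<j,\\
&(\mathrm K_0)&& \kappa_i/\kappa_j\notin\{p,p^2,\dots,p^{\nu_j}\}&&\text{for }i<j.
\end{align*}
The homogeneous chain satisfies $(\mathrm Z_0)$. If $q$ is not a root of unity, $K=1$ satisfies $(\mathrm K)$, and any parameters satisfy $(\mathrm Z)$ and $(\mathrm K)$ after renumbering the sites and the colors.

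\begin{theorem}\label{th:sov}
Assume either that $q$ is not a root of unity and $(\mathrm Z)$, $(\mathrm K)$ hold, or that $(\mathrm Z_0)$, $(\mathrm K_0)$ hold. Then the transfer matrices generate $\cH_\nu^*$ from $\langle S|$. Each eigenvalue $t$ has a single eigenvector $|t\rangle\in\cH_\nu$, which can be normalized by $\langle S|t\rangle=1$.

If moreover $(\mathrm Z_0)$ holds, $T_1(u)$ alone suffices. If in addition the $z_a$ are distinct, the covectors
\begin{equation}
\langle h_1,\dots,h_N|=\langle S|\prod_aT_1(z_a)^{h_a},\qquad 0\le h_a\le n-1,
\end{equation}
span $\cH_\nu^*$, and $|t\rangle$ is determined by $\langle h_1,\dots,h_N|t\rangle=\prod_at_1(z_a)^{h_a}$.
\end{theorem}

\begin{proof}
The $g_a$ and the twisted shift $\Pi(v_1\otimes\dots\otimes v_N)=Kv_N\otimes v_1\otimes\dots\otimes v_{N-1}$ represent the extended affine Hecke algebra $\HH$. By Proposition \ref{prop:gen}, the transfer matrices generate $\langle S|\HH$ from $\langle S|$. By Proposition \ref{prop:hecke}, this space is $\cH_\nu^*$. The same two propositions give the second paragraph. An eigenvector annihilated by $\langle S|$ is then annihilated by all covectors, which proves uniqueness.
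\end{proof}

Neither ordering condition can be dropped: for $N=2$ and $\nu=(1,1)$, the covector $\langle S|$ is an eigencovector when $z_1=pz_2$ or $k_1=pk_2$.

\begin{corollary}
Let $q\ne0,\pm1$ be real and $|k_i|=|z_a|=1$, as for the homogeneous periodic chain. In every sector, $T_1(u)$ is diagonalizable with simple spectrum for all but finitely many $u$.
\end{corollary}

\begin{proof}
Conditions $(\mathrm Z_0)$ and $(\mathrm K)$ hold. The matrices $\Rc_a(z_b,z_c)$ and $\Pi$ are unitary, hence so are the commuting operators $y_a$ of \eqref{ya}. For distinct $z_a$, interpolation expresses $T_1(u)$ as a linear combination of $1$ and the $y_a$. So $T_1(u)$ is normal, and by continuity it remains so for coinciding $z_a$. Its joint eigenspaces are lines by Theorem \ref{th:sov}.
\end{proof}

\section{Transfer matrix spectrum: the diagonal twists}

Call a tuple $t=(t_0,\dots,t_n)$ of polynomials of degree at most $N$ \emph{admissible} if it satisfies \eqref{ends} and \eqref{asym}. For $\gamma\in\C^*$, let $E_\gamma$ be the space of solutions $f\in\C[u^{\pm1},L]$ of the quantum spectral curve equation
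\begin{equation}\label{qsc}
\sum_{m=0}^n(-\gamma)^{-m}\,t_m(u)\,f(u/p^m,L-m)=0 .
\end{equation}
This is the form adjoint to that of \cite{MN}. The variable $L$ is formal and plays the role of $\log u/\log p$. We have $u^jE_{\gamma p^j}=E_\gamma$, and $E_\gamma$ is stable under $L\mapsto L+1$. We write $E_\gamma[a,b]$ for the solutions containing only the powers $u^a,\dots,u^b$.

Given $n$ functions $f_i$ and numbers $\gamma_i$, let $W_m(u)$ be the minor of
\begin{equation}\label{mat}
\big(\gamma_i^{-m}f_i(u/p^m,-m)\big)_{1\le i\le n,\ 0\le m\le n}
\end{equation}
obtained by deleting the column $m$. We call $W_0$ the Casoratian. If $f_i\in E_{\gamma_i}$ and $W_0\neq0$, Cramer's rule gives $t_m/t_0=W_m/W_0$.

\subsection{Polynomial solutions}

The next statement is close to results of \cite{MN,RTV}. We give a direct proof, which will serve again in section 4.

\begin{proposition}\label{prop:pol}
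i) Let $|p|>1$, and let the ratios $\kappa_i/\kappa_j$ and $z_a/z_b$, for distinct indices, lie outside $p^\Z$. For every eigenvalue in $\cH_\nu$, each $E_{\kappa_i}$ contains a polynomial $Q_i(u)$ of degree $\nu_i$, and $t_m=W_m/c$ for a constant $c$.

ii) Let $q$ and the $\kappa_i$ be arbitrary, and let $Q_i(u)$ be any polynomials of degrees at most $\nu_i$. Form \eqref{mat} with $f_i=Q_i$, $\gamma_i=\kappa_i$. If $W_0=c\varphi$ with $c\ne0$, then $(W_m/c)_m$ is an eigenvalue in $\cH_\nu$.
\end{proposition}

\begin{proof}
i) Look for a solution $f=1+\sum_{j>0}f_ju^j$ with $\gamma=\kappa_i$. By \eqref{asym}, the factor of $f_j$ in the recursion is $\varphi(0)\prod_l(1-\kappa_l/(\kappa_ip^j))$, which is bounded away from zero. The other coefficients are bounded, so the series converges near $0$. Equation \eqref{qsc} expresses $\varphi(u)f(u)$ through the $f(u/p^m)$, $m\ge1$, and continues $f$ meromorphically. The first possible pole on the orbit of $z_a$ is $z_a$ itself. By \eqref{fus}, the residue there is a multiple of the left side of \eqref{qsc} at $u=z_a/p$, so it vanishes. Thus $f$ is entire.

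The $t_m/\varphi$ are bounded at infinity, so $\max_{|u|\le R}|f|\le C\max_{|u|\le R/|p|}|f|$ for large $R$. Hence $f$ is a polynomial, and \eqref{asym} at infinity shows that its degree is $\nu_i$. The constant and leading coefficients of $W_0$ are nonzero multiples of Vandermonde determinants. From $W_n(u)=\kappa_1\cdots\kappa_nW_0(pu)$ and Cramer's rule we see that $W_0/\varphi$ is invariant under $u\mapsto pu$. It is therefore constant.

ii) First fix $q,\kappa_i$ as in i). Let $\mathcal X$ be the Zariski closure, in the space of tuples with $t_0(0)\neq0$, of the tuples $(W_m/c)_m$ obtained from monic $Q_i$ of degrees $\nu_i$. It is irreducible of dimension at most $N$. The eigenvalues which lie in $\mathcal X$ form a closed subset. By i), this subset projects onto a dense set of polynomials $\varphi$, so it has dimension $N$ and equals $\mathcal X$. The assertion is a closed condition on the irreducible variety of those $(q,\kappa_i,Q_i)$ for which $W_0$ has degree $N$ and $W_0(0)\ne0$. We have proved it on a Zariski dense subset.
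\end{proof}

\subsection{Characterization of the spectrum by the quantum spectral curve}

A \emph{segment} is a pair $(\kappa,d)\in\C^*\times\Z_{\ge0}$. It has length $d$, lower end $\kappa$ and upper end $\kappa p^d$. The twist and the sector define the multiset $\mm=\{(\kappa_i,\nu_i)\}$. The number of ways of placing one of its segments inside $(\gamma,d)$ is
\begin{equation}
\cc_\mm(\gamma,d)=\#\{(i,j):\ \kappa_i=\gamma p^j,\ 0\le j\le d-\nu_i\}.
\end{equation}
By a \emph{subfamily} we mean a family of subspaces $E'_\gamma\subset E_\gamma$ which are stable under $L\mapsto L+1$ and satisfy $u^jE'_{\gamma p^j}=E'_\gamma$.

\begin{theorem}\label{th:spec}
Let $q^2\ne1$, the invertible diagonal twist, the inhomogeneities and the sector be arbitrary, and let $t$ be admissible.

i) Suppose that $\varphi$ does not vanish on a whole orbit $u_0p^\Z$. This is automatic if $q$ is not a root of unity or if the chain is homogeneous. Then $t$ is an eigenvalue in $\cH_\nu$ if and only if
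\begin{equation}\label{ineq}
\dim E_\gamma[0,d]\ \ge\ \cc_\mm(\gamma,d)\qquad\text{for all }\gamma\in\C^*,\ 0\le d\le N.
\end{equation}

ii) For any $\varphi$, the tuple $t$ is an eigenvalue in $\cH_\nu$ if and only if \eqref{ineq} holds for some subfamily such that $\varphi$ divides the Casoratian of any $n$ of its elements.
\end{theorem}

Only finitely many of the conditions \eqref{ineq} are nontrivial. If no $\kappa_i/\kappa_j$ lies in $p^\Z$, they ask for one polynomial solution of degree at most $\nu_i$ for each $i$. As a resonant example, take $n=2$, $K=1$, $\nu_1\ge\nu_2$, $N$ even and $q$ not a root of unity, and put $e=(\nu_1-\nu_2)/2$. The criterion asks for a polynomial solution $Q$ of degree at most $\nu_2$ with $\gamma=q^{-\nu_2}$, and for a solution $\tilde Q+cLu^eQ$ with $\gamma=q^{-\nu_1}$ and $\deg\tilde Q\le\nu_1$, independent of $u^eQ$.

The proof uses four lemmas. We denote by $\Sigma(\mm)$ the set of eigenvalues in $\cH_\nu$ for the given $\varphi$. Proposition \ref{prop:pol} and Lemma \ref{lem:clos} show that it does not depend on the numbering of the segments.

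\begin{lemma}\label{lem:nec}
Every $t\in\Sigma(\mm)$ satisfies \eqref{ineq}.
\end{lemma}

\begin{proof}
Let $J$ be the set of pairs $(i,j)$ counted by $\cc_\mm(\gamma,d)$. Keep $J$ fixed, let all the parameters vary, and let $A$ be the companion matrix of $\prod_{(i,j)\in J}(y-\kappa_ip^{-j})$. Consider the linear map
\[
F(u)\mapsto\sum_m(-1)^mt_m(u)A^{-m}F(u/p^m)
\]
on $\C^{|J|}$-valued polynomials of degree at most $d$. For parameters as in Proposition \ref{prop:pol} i), $A$ has simple spectrum. The product of $u^jQ_i$ with the eigenvector for $\kappa_ip^{-j}$ lies in the kernel, so the kernel has dimension at least $|J|$. This condition is closed, hence holds for all parameters by Lemma \ref{lem:clos}. At the given ones, $A$ is a single Jordan block with eigenvalue $\gamma$. It is then similar to $f(L)\mapsto\gamma f(L+1)$ on polynomials of degree less than $|J|$, and the kernel embeds in $E_\gamma[0,d]$.
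\end{proof}

\begin{lemma}\label{lem:basis}
Let $t$ be admissible and let a subfamily $E'$ satisfy \eqref{ineq}. There are $n$ segments $\mm'=\{(\kappa'_i,\nu'_i)\}$ and solutions $f_i\in E'_{\kappa'_i}[0,\nu'_i]$ with the following properties.

a) The $u^jf_i$ with $\kappa_i'=\gamma p^j$ and $a\le j\le b-\nu'_i$ form a basis of $E'_\gamma[a,b]$. In particular $\dim E'_\gamma[0,d]=\cc_{\mm'}(\gamma,d)$.

b) $\mm'$ and $\mm$ have the same multisets of lower ends and of upper ends, and $N'=\sum\nu_i'\le N$. If $N'=N$, then $\cc_{\mm'}(\gamma,N)=\cc_\mm(\gamma,N)$ for all $\gamma$.

c) The Casoratian $W_0$ of the $f_i$ has degree $N'$, $W_0(0)\ne0$, and $\varphi/W_0$ is invariant under $u\mapsto pu$.

d) If $W_0$ is proportional to $\varphi$, then $t\in\Sigma(\mm')$.
\end{lemma}

\begin{proof}
Let $\ell$ be the order of $p$, with $\ell=0$ if it is infinite. Choose one $\gamma$ in each coset of $p^\Z$. By \eqref{asym}, the coefficient of $u^a$ in an element of $E_\gamma[a,b]$ is a polynomial in $L$ of degree less than the multiplicity of $\gamma p^a$ among the lower ends of $\mm$. The same holds for $u^b$ and the upper ends. So these spaces are finite dimensional.

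Choose a complement $C_{ab}$ of $E'_\gamma[a+1,b]+E'_\gamma[a,b-1]$ in $E'_\gamma[a,b]$, in such a way that $C_{a+\ell,b+\ell}=u^\ell C_{ab}$. The two summands intersect in $E'_\gamma[a+1,b-1]$. By induction on $b-a$ and a dimension count, $E'_\gamma[a,b]$ is the direct sum of the $C_{a'b'}$ with $a\le a'\le b'\le b$. Take bases of the $C_{ab}$, one for each $(a,b)$ modulo translation by $(\ell,\ell)$. Write their elements as $u^{a_i}f_i\in E'_{\gamma_i}[a_i,b_i]$, $1\le i\le n'$, and put $\kappa'_i=\gamma_ip^{a_i}$, $\nu_i'=b_i-a_i$. This gives a).

Taking the coefficient of $u^a$ is injective on $\bigoplus_bC_{ab}$. So the lower ends of $\mm'$ form a sub-multiset of those of $\mm$, and likewise for the upper ends. In particular $n'\le n$. Summing \eqref{ineq} over all $\gamma\in\C^*$ with $d=N$ gives
\[
\sum_{i=1}^{n'}\max(N+1-\nu'_i,0)\ \ge\ n(N+1)-N .
\]
This forces $n'=n$ and $N'\le N$, with equality in each of the summed inequalities if $N'=N$. We have proved b). Moreover, the constant terms in $u$ of the $f_i$ with a given lower end form a basis of the polynomials in $L$ of degree less than its multiplicity. So $W_0(0)$ is a nonzero multiple of a confluent Vandermonde determinant. The same is true of the coefficient of $u^{N'}$.

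Let $\mathcal A$ be the algebra of the $n\times n$ matrices whose entry $(i,k)$ vanishes unless $\gamma_i=\gamma_k$, and is then a combination of the $u^e$ with $e\in\ell\Z$ and $[a_k+e,b_k+e]\subset[a_i,b_i]$. Its elements are invariant under $u\mapsto pu$. The shift $L\mapsto L+1$ is unipotent on each $E'_\gamma[a,b]$, so it acts on the column $(u^{a_i}f_i)$ by a unipotent $U\in\mathcal A$. Order the segments by decreasing length, and choose the bases of the $C_{ab}$ so that the diagonal blocks of $U$ are triangular. Then $U$ is upper triangular.

Put $F=(u^{a_i}f_i|_{L=0})$ and $G=\operatorname{diag}(\gamma_i)\,U$. Up to the factor $u^{\sum a_i}$, the $W_m$ are the minors of
\begin{equation}\label{FG}
\big(G^{-m}F(u/p^m)\big)_{0\le m\le n}.
\end{equation}
Hence $W_n(u)=\kappa_1'\cdots\kappa'_nW_0(pu)$. Together with Cramer's rule, \eqref{ends} and b), this completes the proof of c).

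For d), perturb the diagonal of $G$ to obtain $G_\varepsilon$ with distinct diagonal entries. Let $\pi_i\in\mathcal A$ be its spectral projectors and $B=\sum_iE_{ii}\pi_i\in\mathcal A$. Then $B$ is unipotent triangular and $BG_\varepsilon B^{-1}$ is constant and diagonal. Replacing $(F,G_\varepsilon)$ by $(BF,BG_\varepsilon B^{-1})$ does not change the minors of \eqref{FG}. The $i$-th component of $BF$ is still $u^{a_i}$ times a polynomial of degree at most $\nu'_i$. For small $\varepsilon\neq0$, Proposition \ref{prop:pol} ii) therefore shows that the normalized minors are an eigenvalue in the sector $\nu'$, for a twist and inhomogeneities close to the given ones. They tend to $t$ as $\varepsilon\to0$.
\end{proof}

Let $a<a'\le b<b'$ be integers, and write $[a,b]$ for the segment $(\gamma p^a,b-a)$. A \emph{move} replaces two segments $[a,b']$, $[a',b]$ by $[a,b]$, $[a',b']$.

\begin{lemma}\label{lem:move}
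If $\mm$ is obtained from $\mm'$ by a move, then $\Sigma(\mm')\subset\Sigma(\mm)$.
\end{lemma}

\begin{proof}
Keep the four integers fixed, and let $q$, $\gamma$, the other lower ends and the $z_a$ vary. By Lemma \ref{lem:clos} we may assume that $q$ is not a root of unity and that each of the other segments is alone in its coset of $p^\Z$.

Let $t\in\Sigma(\mm')$. Apply Lemmas \ref{lem:nec} and \ref{lem:basis} to $\mm'$ and the full spaces $E_\gamma$. The resulting segments have the same ends as $\mm'$, and one of them lies inside $[a',b]$. So they are those of $\mm'$. By c), $W_0$ is proportional to $\varphi$. In \eqref{FG}, $G$ is diagonal except for one block
$\gamma\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$. This block acts on components $(F_1,F_2)$ with exponents in $[a,b']$ and $[a',b]$ respectively.

Write $F_1=F_-+F_+$, where $F_-$ collects the exponents $\le b$. The data
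\[
(F_2+\varepsilon F_-,\ F_2-\varepsilon F_+),\qquad \operatorname{diag}\big(\gamma(1+c\varepsilon),\gamma\big)
\]
have exponents in $[a,b]$ and $[a',b']$. By Proposition \ref{prop:pol} ii), they give eigenvalues in the sector of $\mm$ for nearby parameters. The constant matrix $\left(\begin{smallmatrix}1/\varepsilon&-1/\varepsilon\\0&1\end{smallmatrix}\right)$ transforms them into
\[
(F_1,\ F_2-\varepsilon F_+),\qquad \gamma\begin{pmatrix}1+c\varepsilon&c\\0&1\end{pmatrix}.
\]
So these eigenvalues tend to $t$ as $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:comb}
Let $\mm,\mm'$ have total length $N$ and the same multisets of lower ends and of upper ends. Suppose that $\cc_{\mm'}(\gamma,d)\ge\cc_\mm(\gamma,d)$ for $d\le N$, with equality for $d=N$. Then $\mm$ is obtained from $\mm'$ by a sequence of moves.
\end{lemma}

This is a version of the rank criterion for the Bruhat order. We prove it in Appendix B.

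\begin{proof}[Proof of Theorem \ref{th:spec}]
Necessity in i) is Lemma \ref{lem:nec}. Conversely, assume the condition in i) or ii) and apply Lemma \ref{lem:basis}. In case i), $\varphi/W_0$ has degree $N-N'\ge0$ and is finite and nonzero at $0$. If it were not constant, it would have a zero $u_0\in\C^*$, and by c) $\varphi$ would vanish on $u_0p^\Z$. In case ii), $\varphi$ divides $W_0$, which has degree $N'\le N$. In both cases $W_0$ is proportional to $\varphi$ and $N'=N$. Thus $t\in\Sigma(\mm')$, and Lemmas \ref{lem:comb} and \ref{lem:move} give $t\in\Sigma(\mm)$. Necessity in ii) is proved in Appendix B.
\end{proof}

\section{Transfer matrix spectrum: the cyclic twists}

Let $r$ be coprime to $n$, and consider the twist $e_i\mapsto k_ie_{i+r}$ of the principal gradation $R$-matrix, with indices modulo $n$ and $k_i\neq0$. Put $u=v^n$, $s=q^{2/n}$, $\omega=e^{2\pi i/n}$, and choose $\gamma$ with $\gamma^n=q^{-N}k_1\cdots k_n$.

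The principal gradation is obtained from ours by conjugating with $\operatorname{diag}(v^i)$ in the auxiliary space and with $\operatorname{diag}(z_a^{i/n})$ at the site $a$. In our gauge the twist therefore reads $e_i\mapsto k_iv^{i-i'}e_{i'}$, where $i'\equiv i+r$ and $1\le i'\le n$. The fused transfer matrices are defined as before, with the shifts $v\mapsto v/s$. They act on all of $\cH$, commute, and have the same intertwining property. They are polynomial in the $z_a$, of degree at most $nN$ in $v$, and satisfy
\begin{equation}\label{cycprop}
T_m(\omega v)=\omega^{-mr}T_m(v),\qquad T_0=\varphi(v^n),\qquad T_n=(-1)^{n-1}\gamma^n\varphi(pv^n).
\end{equation}
The fusion relation reads $T_1(x)T_{m-1}(x/s)=\varphi(z_a/p)T_m(x)$ for $x^n=z_a$. We now call admissible the tuples of polynomials of degree at most $nN$ satisfying \eqref{cycprop}.

\subsection{Characterization of the spectrum by a homogeneous equation}

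For a polynomial $Q(v)$, let $W_m(v)$ be the minor of
\begin{equation}\label{cycmat}
\big((\gamma\omega^{ri})^{-m}\,Q(\omega^iv/s^m)\big)_{1\le i\le n,\ 0\le m\le n}
\end{equation}
obtained by deleting the column $m$.

\begin{theorem}\label{th:cyc}
i) For all $q^2\neq1$ and all inhomogeneities, the eigenvalues are exactly the tuples $(W_m/c)_m$, where $Q$ is monic of degree $N$ and $W_0(v)=c\,\varphi(v^n)$.

ii) Suppose that $\varphi$ does not vanish on a whole orbit $u_0p^\Z$. An admissible $t$ is an eigenvalue if and only if the homogeneous equation
\begin{equation}\label{cycqsc}
\sum_{m=0}^n(-\gamma)^{-m}\,t_m(v)\,Q(v/s^m)=0
\end{equation}
has a nonzero polynomial solution of degree at most $N$. This solution is unique up to a scalar and has degree $N$.

iii) If $p^j\ne1$ for $1\le j\le N$ and $(\mathrm Z)$ holds, the transfer matrices generate $\cH^*$ from $\langle n,\dots,n|$. Each eigenvalue then has a single eigenvector.
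\end{theorem}

\begin{proof}[Proof of i) and ii)]
If the lowest and highest exponents of $Q$ are $a$ and $b$, those of $W_0$ are $na$ and $nb$, because the numbers $\omega^{ri}$ are distinct. Replacing $v$ by $\omega v$ permutes the rows of \eqref{cycmat} and rescales its columns. Hence
\begin{equation}\label{W0}
W_0(v)=v^{na}\varphi'(v^n),\qquad \deg\varphi'=b-a,\quad\varphi'(0)\ne0 .
\end{equation}
Also $W_n(v)=(-1)^{n-1}\gamma^nW_0(sv)$. By \eqref{cycprop}, if $Q$ solves \eqref{cycqsc}, then $Q(\omega^iv)$ solves it with $\gamma\omega^{ri}$ in place of $\gamma$. In that case $t_m/t_0=W_m/W_0$. Taking $m=n$, we find that $p^a=1$ and that $\varphi/\varphi'$ is invariant under $u\mapsto pu$.

Suppose first that $|p|>1$ and $z_a/z_b\notin p^\Z$ for $a\neq b$, and let $t$ be an eigenvalue. The zeros of $\varphi(v^n)$ lie in distinct orbits of $s$. For $0<m<n$, the coefficients of $v^0$ and $v^{nN}$ in $t_m$ vanish by \eqref{cycprop}. So the factor in the recursion for a power series solution of \eqref{cycqsc} is $\varphi(0)(1-p^{-j})$. The proof of Proposition \ref{prop:pol} i) applies with $(v,s)$ in place of $(u,p)$, and gives a polynomial solution with $Q(0)\neq0$. Its degree $b$ satisfies $p^{N-b}=1$, so $b=N$, and $\varphi'$ is proportional to $\varphi$.

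Monic polynomials of degree $N$ form an affine space of dimension $N$. The proof of Proposition \ref{prop:pol} ii) therefore shows, for all parameters, that every tuple in i) is an eigenvalue.

The map $Q\mapsto W_0/c$, on monic polynomials of degree $N$, is weighted homogeneous. By \eqref{W0}, only $v^N$ is sent to $v^{nN}$, for every value of $s$. So the map is finite, also when the parameters are included, and the tuples in i) form a closed set. This set contains all eigenvalues over a Zariski dense set of parameters. By Lemma \ref{lem:clos} it contains all eigenvalues.

Necessity in ii) follows from i). Conversely, let $Q\ne0$ solve \eqref{cycqsc} with $b\le N$. The function $\varphi/\varphi'$ has nonnegative degree and is invariant under $u\mapsto pu$, so it is constant by the hypothesis on $\varphi$. Thus $a=0$ and $b=N$, and i) applies. Since every nonzero solution of degree at most $N$ has degree $N$, these solutions form a line.
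\end{proof}

\subsection{The $Q$-operator and uniqueness of the eigenvectors}

\begin{proof}[Proof of iii)]
Write $Q=\sum_jQ_jv^{N-j}$ with $Q_0=1$. Expanding \eqref{cycqsc} at infinity determines $(1-p^j)Q_j$ from $Q_0,\dots,Q_{j-1}$ and the coefficients of the $t_m$. Substituting the $T_m$ in this recursion, we obtain commuting operators $\mathbf Q_1,\dots,\mathbf Q_N$, polynomial in the $z_a$. Their joint eigenvalues are the coefficients of the polynomials $Q$ in i).

Give $z_a$ the degree $n$ and the covector $\langle i_1,\dots,i_N|$ the degree $\sum_a(n-i_a)$. In the principal gradation $T_m$ is homogeneous in $v$ and the $z_a^{1/n}$. So its coefficient of $v^{nN-j}$ raises the degree by $j$, and so does $\mathbf Q_j$. Let $\mathcal M$ be the graded space of the polynomial covectors $\chi(z)$ such that
\[
\chi(z)=\chi(\dots,z_{a+1},z_a,\dots)\,\Rc_a(z_a,z_{a+1})\qquad\text{for all }a.
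\]
It contains $\langle n,\dots,n|$ and is stable under the transfer matrices.

A nonzero polynomial in the $\mathbf Q_j$ is invertible for generic $z$, because a hypersurface in the space of the $Q$ does not dominate the space of the $\varphi$. Hence $\langle n,\dots,n|\,\C[\mathbf Q]\subset\mathcal M$ has Hilbert series $\prod_{j=1}^N(1-x^j)^{-1}$.

Let $|\nu\rangle$ be the nondecreasing word in $\cH_\nu$. For $\chi\in\mathcal M$, the polynomial $f_\nu=\chi(z)|\nu\rangle$ is invariant under $S_\nu=S_{\nu_1}\times\dots\times S_{\nu_n}$. For a word $I$ of weight $\nu$, let $z_I$ denote the variables sorted by their colors in $I$. Moving the sorted word to $I$ with the $\Rc_a$ gives
\begin{equation}\label{tri2}
f_\nu(z_I)=\prod_{a<b,\ i_a>i_b}\frac{z_b-z_a}{qz_b-z_a/q}\ \chi(z)|I\rangle+\dots,
\end{equation}
where the dots involve only words with fewer inversions. So $\chi\mapsto(f_\nu)_\nu$ embeds $\mathcal M$ in $\bigoplus_\nu\C[z]^{S_\nu}$, with the degree of the summand $\nu$ shifted by $\sum_i(n-i)\nu_i$.

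Every nonnegative integer is uniquely of the form $(n-i)+nj$ with $1\le i\le n$ and $j\ge0$. So the Hilbert series of this direct sum counts the multisets of $N$ nonnegative integers by their sum, and it equals $\prod_{j=1}^N(1-x^j)^{-1}$. It follows that $\mathcal M=\langle n,\dots,n|\,\C[\mathbf Q]$ and that the embedding is onto.

Choose $\chi_\alpha\in\mathcal M$ of weight $\nu$ whose $f_\nu$ form a basis of $\C[z]^{S_\nu}$ over the symmetric polynomials. By \eqref{tri2} and \eqref{vdm}, $\det(\chi_\alpha(z)|I\rangle)$ is a nonzero constant times a power of $\prod_{a<b}(qz_b-z_a/q)$. Under $(\mathrm Z)$, the $\chi_\alpha(z)$ therefore span $\cH_\nu^*$.
\end{proof}

\appendix

\section{Appendix A}

Here we prove the two propositions used for Theorem \ref{th:sov}. The algebra $\HH$ has a basis $g_w$ indexed by $\widehat S_N=S_N\ltimes\Z^N$. This group acts on $z=(z_1,\dots,z_N)$ through $S_N$. The Yang--Baxter equation and unitarity define elements $\Rc_w(z)\in\HH\otimes\C(z)$ by $\Rc_{ww'}(z)=\Rc_w(w'z)\Rc_{w'}(z)$, with the values $\Rc_a(z_a,z_{a+1})$ on simple reflections and $\Pi$ on the rotation. The translations give commuting elements
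\begin{equation}\label{ya}
y_a=\Rc_{a-1}(z_a,z_{a-1})\cdots\Rc_1(z_a,z_1)\,\Pi\,\Rc_{N-1}(z_a,z_N)\cdots\Rc_a(z_a,z_{a+1}).
\end{equation}
Since $R(z,z)=(q-q^{-1})zP$, we have $T_1(z_a)=y_a\prod_{b=1}^N(qz_a-z_b/q)$ on $\cH$. Note that $\Rc(z_a,z_b)$ equals $\beta_{ab}\,g$ plus a scalar, where
\[
\beta_{ab}=\frac{z_a-z_b}{qz_a-z_b/q}.
\]
For $z_1\gg\dots\gg z_N$, the element $y_a$ tends, up to a power of $q$, to the Bernstein element
\[
J_a=g_{a-1}^{-1}\cdots g_1^{-1}\,\Pi\,g_{N-1}\cdots g_a .
\]

We also need a standard determinant. Let $f_\alpha$ be a homogeneous basis of $\C[z]^{S_\nu}$ over the symmetric polynomials, and let $I$ run over the words of weight $\nu$. Then
\begin{equation}\label{vdm}
\det\big(f_\alpha(z_I)\big)=\text{const}\prod_{a<b}(z_a-z_b)^e,\qquad\text{const}\ne0,
\end{equation}
where $e$ is the number of words with $i_1>i_2$. Indeed, the determinant is nonzero by Galois theory, $e$ pairs of columns coincide at $z_a=z_b$, and the degrees agree.

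\begin{proposition}\label{prop:gen}
Suppose that $(\mathrm Z_0)$ holds, or that $(\mathrm Z)$ holds and $q$ is not a root of unity. Then the space generated from $\langle S|$ by the transfer matrices contains $\langle S|\HH$. Under $(\mathrm Z_0)$, $T_1$ suffices. If the $z_a$ are also distinct, the span of the $\langle h_1,\dots,h_N|$ contains all $\langle S|J_1^{h_1}\cdots J_N^{h_N}$ with $0\le h_a\le n-1$.
\end{proposition}

\begin{proof}
Call $z^0$ the given point and treat $z$ as variable. Let $\cB$ be the algebra generated by the coefficients of the $T_m$ on $\cH_\nu$ and by the symmetric rational functions of $z$ regular at $z^0$. For a symmetric polynomial $f$ in $k$ variables, put
\[
M_k(f)=\sum_{|I|=k}f(z_I)\prod_{a\in I}\Big(y_a\prod_{b\notin I}\beta_{ab}^{-1}\Big),\qquad I\subset\{1,\dots,N\}.
\]

\emph{Step 1: $M_k(f)$ is polynomial in $z$, as an element of $\HH\otimes\C(z)$.} A reduced word for the translation $\prod_{a\in I}y_a$ has one crossing for each pair $a\in I$, $b\notin I$. So the only possible poles are simple ones at $z_a=z_b$. There $\Rc_{(ab)}=1$, since $\Rc(z,z)=1$, and hence $y_a=y_b$. The residues of the terms exchanged by $(ab)$ then cancel.

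\emph{Step 2: $M_k(f)$ acts on $\cH_\nu$ by an element of $\cB$.} Write
\[
\frac{T_m(u)}{\varphi(u)}=c_m+\sum_a\frac{\rho^{(m)}_a}{u-z_a},\qquad\rho=\rho^{(1)},\qquad X=\operatorname{diag}(z_a),\qquad Y_{ab}=\frac{\rho_a}{z_a/p-z_b}.
\]
The $c_m$ are scalars by \eqref{asym}, and $\rho_a=(q-q^{-1})z_ay_a\prod_{b\ne a}\beta_{ab}^{-1}$. Cauchy's determinant gives, for a polynomial $h$ in one variable,
\[
\tr\Lambda^k\big(h(X)Y\big)=(-q)^kM_k\big(h(z_1)\cdots h(z_k)\big).
\]
Such products span the symmetric polynomials. By Newton's identities, it suffices to show that $\cB$ contains the trace of every word in $X,Y$ with $j\ge1$ letters $Y$.

Under $(\mathrm Z_0)$, identify a vector $(r_a)$ with the polynomial $\psi(u)=\varphi(u)\sum_ar_a/(u-z_a)$, taken modulo $\varphi$. Then $X$ is multiplication by $u$, and $Y$ sends $\psi(u)$ to $T_1(u)\psi(u/p)/\varphi(u/p)$. Since $\varphi(u/p)$ is invertible modulo $\varphi$ at $z^0$, their matrices in the monomial basis have entries in $\cB$ which involve only $T_1$.

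If $q$ is not a root of unity, let $\mathbf 1$ be the row of ones. Then $XY/p-YX=\rho\mathbf 1$, and \eqref{fus} reads $\rho^{(m)}=c_{m-1}\rho+Y\rho^{(m-1)}$ for all $m\geq1$, with $T_m=0$ for $m>n$. So every $Y^j\rho$ is a linear combination of the $\rho^{(m)}$. The $\mathbf 1X^k\rho^{(m)}$ are the coefficients of $T_m/\varphi$ at infinity, hence $\mathbf 1X^kY^j\rho\in\cB$.

By the commutation relation and induction on the length, $\mathbf 1w\rho\in\cB$ for every word $w$. Modulo $\cB$, the trace of a word is then a multiple of some $\tr X^kY^j$. For $k\ge1$, moving one $X$ around the trace gives $(1-p^{-j})\tr X^kY^j\in\cB$. The case $k=0$ follows from $\varphi(X)=0$ and $\varphi(0)\ne0$.

\emph{Step 3: triangularity.} We work in the universal right $\HH$-module generated by a symbol $\langle S|$ with $\langle S|g_a=q\langle S|$; it maps onto $\langle S|\HH$. It has the basis $\langle\lambda|=\langle S|g_{w_\lambda}$, $\lambda\in\Z^N$, where $w_\lambda$ is the shortest element in the coset $S_Nt_\lambda$ of the translation $t_\lambda$.

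Since $\langle S|\Rc_w=\langle S|$ for $w\in S_N$, we have $\langle S|y^\lambda=\langle S|\Rc_{w_\lambda}$. If $\lambda_a>\lambda_b$, the strand $a$ overtakes the strand $b$ in $w_\lambda$ exactly $\lambda_a-\lambda_b-[a>b]$ times, where $[a>b]$ is $1$ if $a>b$ and $0$ otherwise. There are no other crossings. Hence
\begin{equation}\label{tri}
\langle S|y^\lambda=\prod_{\lambda_a>\lambda_b}\beta_{ab}^{\lambda_a-\lambda_b-[a>b]}\ \langle\lambda|+\dots,
\end{equation}
where the dots involve $\langle\lambda'|$ lower in the Bruhat order. For these, the decreasing rearrangement of $\lambda'$ is at most that of $\lambda$ in the dominance order.

Let $\mu$ be a partition with at most $N$ parts, with columns of heights $k_1,k_2,\dots$. In $\prod_jM_{k_j}(f_j)$, the coefficient of $y^\lambda$ for $\lambda\in S_N\mu$ is
\[
\prod_jf_j\big(z_{\{a:\lambda_a\ge j\}}\big)\prod_{\lambda_a>\lambda_b}\beta_{ab}^{-(\lambda_a-\lambda_b)}.
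\]
All other $y^\lambda$ which occur have a rearrangement strictly below $\mu$. Over the symmetric polynomials, the products of the $f_j$ span the invariants of the stabilizer of $\mu$. So we can choose combinations $O_\alpha$ of these operators in which the products of the $f_j$ are replaced by a basis $f_\alpha$ of those invariants.

By Step 1, the $\langle S|O_\alpha$ are polynomial in $z$. By \eqref{tri}, the matrix of their coefficients on the $\langle\lambda|$, $\lambda\in S_N\mu$, is the product of a matrix of the form \eqref{vdm} and a triangular matrix. The latter has diagonal entries $\prod_{a>b,\,\lambda_a>\lambda_b}\beta_{ab}^{-1}$. The determinant is thus a nonzero constant times $\prod_{a>b}(qz_a-z_b/q)^e$, which does not vanish at $z^0$.

By Step 2 and induction on $\mu$, the transfer matrices at $z^0$ generate the images of all $\langle\lambda|$ with $\lambda_a\ge0$. Since $\Pi^N$ is a nonzero scalar on $\cH_\nu$, they generate $\langle S|\HH$.

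Finally, for distinct $z_a$ satisfying $(\mathrm Z_0)$, \eqref{tri} shows that the $\langle S|y^h$ and the basis elements indexed by $\lambda\in\{0,\dots,n-1\}^N$ have the same span, when $0\le h_a\le n-1$. This span does not depend on $z$, so it contains the limits $\langle S|J_1^{h_1}\cdots J_N^{h_N}$.
\end{proof}

\begin{proposition}\label{prop:hecke}
Suppose that $(\mathrm K_0)$ holds, or that $(\mathrm K)$ holds and $q$ is not a root of unity. Then the $\langle S|J_1^{h_1}\cdots J_N^{h_N}$ with $0\le h_a\le n-1$ span $\cH_\nu^*$.
\end{proposition}

\begin{proof}
Assume $(\mathrm K_0)$ and argue by induction on $N$, the case $N=1$ being trivial. Put $J_1'=\Pi g_{N-1}^{-1}\cdots g_1^{-1}$. We have $J_1=K_1(Pg)_{1N}\cdots(Pg)_{12}$, so $J_1$ can only lower the first color. Its diagonal block for the color $i$ is the scalar $k_iq^{\nu_i-1}$. In the same way $J_1'$ can only raise the first color, with diagonal blocks $k_iq^{1-\nu_i}$.

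Both commute with $g_2,\dots,g_{N-1}$. So they preserve the space $\mathcal U$ of the covectors on which these act by $q$. A basis of $\mathcal U$ is given by the restrictions $\langle S_i|$ of $\langle S|$ to the words with first color $i$, for $\nu_i>0$. If $\langle\sigma|\in\mathcal U$, then $g_1,\dots,g_{N-2}$ act by $q$ on $\langle\sigma|\Pi$. Telescoping $J_1-J_1'$ gives
\[
\langle\sigma|(pJ_1-J_1')=(q-q^{-1})\sum_{a=0}^{N-1}q^{1-a}\,\langle\sigma|\Pi\,g_{N-1}\cdots g_{a+1}.
\]
The sum is a $q$-symmetrization over the cosets of $S_{N-1}$, so it is a multiple of $\langle S|$.

Suppose that the $\langle S|J_1^h$, $h\le n-1$, do not span $\mathcal U$. Since $\dim\mathcal U\le n$, some eigenvector $\psi\in\mathcal U^*$ of $J_1$ is annihilated by $\langle S|$. The last formula then gives $J_1'\psi=pJ_1\psi$. Let $i$ and $j$ be the smallest and largest colors in the support of $\psi$. We have $i<j$, because $\langle S|\psi\rangle=0$. By triangularity, $k_iq^{1-\nu_i}=p\,k_jq^{\nu_j-1}$. This says $\kappa_i=\kappa_jp^{\nu_j}$, contrary to $(\mathrm K_0)$. So each $\langle S_i|$ lies in the span of the $\langle S|J_1^h$.

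Next, $J_2=(Pg)_{12}^{-1}K_2(Pg)_{2N}\cdots(Pg)_{23}$ and $J_{a+1}=g_a^{-1}J_ag_a^{-1}$. Hence $J_2,\dots,J_N$ also can only lower the first color. Their diagonal blocks for the color $i$ are the Bernstein elements of the chain with $N-1$ sites in which $(k_i,\nu_i)$ is replaced by $(k_i/q,\nu_i-1)$. This replacement keeps $\kappa_i$ and preserves $(\mathrm K_0)$. If a nonzero vector were annihilated by all our covectors, its component with the largest first color would contradict the induction hypothesis.

Now assume $(\mathrm K)$, with $q$ not a root of unity. The triangularity just proved shows that the nondecreasing word $|\nu\rangle$ is a joint eigenvector of the $J_a$. Its eigenvalues on the $i$-th block are $\Delta_i=(k_iq^{\nu_i-1},k_iq^{\nu_i-3},\dots,k_iq^{1-\nu_i})$, and the $g_a$ inside the blocks act on it by $q$. It generates $\cH_\nu$. Comparing dimensions, $\cH_\nu$ is the induced module $\Delta_1\times\dots\times\Delta_n$.

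We use the following theorem of Zelevinsky \cite{Zel}; for Hecke algebras with $q$ not a root of unity see \cite{Rog,LNT}. Two strings are called linked if neither contains the other and their union is again a string of step $p$. If $\Delta,\Delta'$ are not linked, then $\Delta\times\Delta'\cong\Delta'\times\Delta$.

Condition $(\mathrm K)$ says that $\Delta_i,\Delta_j$ are not linked whenever $i<j$ and $\kappa_i/\kappa_j$ is a positive power of $p$. Exchanging adjacent unlinked strings, we can therefore sort the colors by cosets of $p^\Z$, and within each coset by increasing exponent of $\kappa_i$. The result satisfies $(\mathrm K_0)$. The isomorphism of $\HH$-modules preserves $\langle S|$ up to a scalar, by its uniqueness.
\end{proof}

\section{Appendix B}

As in section 3, $\ell$ is the order of $p$, with $\ell=0$ if it is infinite.

\begin{proof}[Proof of Lemma \ref{lem:comb}]
Fix a coset $\gamma p^\Z$. Represent its segments by the points $(a,b)\in\Z^2$, $a\le b$, together with their translates by multiples of $(\ell,\ell)$. Let $\mu(a,b)$ be the multiplicity of $(a,b)$ for $\mm'$ minus that for $\mm$, and put
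\[
\delta(x,y)=\sum_{a\ge x,\ b\le y}\mu(a,b).
\]
By hypothesis $\delta\ge0$ for $y-x\le N$, and $\delta=0$ for $y-x=N$. All lengths are at most $N$ and the lower ends agree, so $\delta(x,y)=\delta(x+1,y)$ for $y-x\ge N$. Thus $\delta\ge0$ everywhere, and its support lies in $0\le y-x<N$ and is finite modulo translation.

A move on $(a,b')$ and $(a',b)$ lowers $\delta$ by one on the rectangle $\mathcal R=(a,a']\times[b,b')$ and on each of its translates. If $\delta\ne0$, we shall find a move which keeps $\delta\ge0$. The lemma then follows by induction, since $\delta=0$ implies $\mu=0$.

Choose $(a',b)$ in the support of $\delta$ with $b-a'$ minimal. Then $\mu(a',b)=\delta(a',b)>0$, so $(a',b)$ belongs to $\mm'$. Let $y_1>b$ be minimal with $\delta(a',y_1)=0$. Let $x_1<a'$ be maximal such that $\delta(x_1,y_2)=0$ for some $y_2\in[b,y_1)$. Then
\[
\sum_{x_1\le a<a',\ y_2<b'\le y_1}\mu(a,b')=\delta(x_1,y_1)+\delta(a',y_2)>0 .
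\]
So $\mm'$ has a point $(a,b')$ with $a<a'$ and $b'>b$ for which $\delta>0$ on $\mathcal R$. Among all points with these properties, take one with $b'$ minimal.

If $\ell=0$ we are done. If $\ell>0$, suppose that $a'-a>\ell$ and $b'-b>\ell$. The rectangle attached to $(a-\ell,b'-\ell)$ is then covered by $\mathcal R$ and $\mathcal R-(\ell,\ell)$, which contradicts minimality. So one side of $\mathcal R$ is at most $\ell$, and its translates are disjoint. The two points have different lengths, so they represent different segments. The move on them keeps $\delta\ge0$.
\end{proof}

\begin{proof}[Necessity in Theorem \ref{th:spec} ii)]
Let $t$ be an eigenvalue. If $\varphi$ satisfies the hypothesis of i), take the full family $E$. We have seen that the basis of Lemma \ref{lem:basis} has Casoratian proportional to $\varphi$. By part a) of that lemma, $\varphi$ divides the Casoratian of any $n$ solutions. All solutions have degree less than $n$ in $L$, because $(U-1)^n=0$.

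In general, keep $q$ and $K$ fixed. Choose $\varphi^{(k)}\to\varphi$ satisfying the hypothesis of i), and eigenvalues $t^{(k)}\to t$, which exist by the continuity of joint eigenvalues. For given $\gamma,a,b$, the spaces $E^{(k)}_\gamma[a,b]$ lie in a fixed finite dimensional space. Only the cosets of the $\kappa_i$ contribute. By a diagonal argument, we may assume that all these spaces converge in their Grassmannians.

Let $E'_\gamma$ be the union of the limits over all $a,b$. It is a subspace of $E_\gamma$. The subfamily conditions, the inequalities \eqref{ineq} and the divisibility of the Casoratians all pass to the limit.
\end{proof}

\begin{thebibliography}{99}
\bibitem{MN} J.~M. Maillet and G. Niccoli. Complete spectrum of quantum integrable lattice models associated to $\mathcal U_q(\widehat{gl_n})$ by separation of variables. arXiv preprint, November 2018; \emph{J. Phys. A} 52 (2019) 315203.
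\bibitem{MN0} J.~M. Maillet and G. Niccoli. On quantum separation of variables. \emph{J. Math. Phys.} 59 (2018) 091417.
\bibitem{NT} G. Niccoli and V. Terras. Antiperiodic XXZ chains with arbitrary spins: complete eigenstate construction by functional equations in separation of variables. \emph{Lett. Math. Phys.} 105 (2015) 989.
\bibitem{Hao} K. Hao, J. Cao, G.-L. Li, W.-L. Yang, K. Shi and Y. Wang. Exact solution of an $su(n)$ spin torus. \emph{J. Stat. Mech.} (2016) 073104.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko. Spaces of quasi-exponentials and representations of the Yangian $Y(gl_N)$. \emph{Transform. Groups} 19 (2014) 861.
\bibitem{Tar} V. Tarasov. Completeness of the Bethe ansatz for the periodic isotropic Heisenberg model. \emph{Rev. Math. Phys.} 30 (2018) 1840018.
\bibitem{CLV} D. Chernyak, S. Leurent and D. Volin. Completeness of Wronskian Bethe equations for rational $gl_{m|n}$ spin chains. \emph{Commun. Math. Phys.} 391 (2022) 969.
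\bibitem{RTV} R. Rim\'anyi, V. Tarasov and A. Varchenko. Trigonometric weight functions as K-theoretic stable envelope maps for the cotangent bundle of a flag variety. arXiv:1411.0478.
\bibitem{PS} G.~P. Pronko and Yu.~G. Stroganov. Bethe equations on the wrong side of the equator. \emph{J. Phys. A} 32 (1999) 2333.
\bibitem{BGJN} Z. Bajnok, E. Granet, J.~L. Jacobsen and R.~I. Nepomechie. On generalized $Q$-systems. \emph{JHEP} 03 (2020) 177.
\bibitem{FM} K. Fabricius and B.~M. McCoy. Bethe's equation is incomplete for the XXZ model at roots of unity. \emph{J. Stat. Phys.} 103 (2001) 647.
\bibitem{Bax} R.~J. Baxter. Completeness of the Bethe ansatz for the six and eight-vertex models. \emph{J. Stat. Phys.} 108 (2002) 1.
\bibitem{MLP} Y. Miao, J. Lamers and V. Pasquier. On the Q operator and the spectrum of the XXZ model at root of unity. \emph{SciPost Phys.} 11 (2021) 067.
\bibitem{HJM} J. Hou, Y. Jiang and Y. Miao. Rational $Q$-systems at root of unity I. Closed chains. \emph{SciPost Phys.} 16 (2024) 129.
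\bibitem{JLMT} Y. Jiang, Y.-C. Liu, Y. Miao and Z.-X. Tan. Complete spectrum of the XYZ spin chain from a $Q$-system. arXiv:2612.10846.
\bibitem{Zel} A.~V. Zelevinsky. Induced representations of reductive $p$-adic groups II. \emph{Ann. Sci. \'Ec. Norm. Sup.} 13 (1980) 165.
\bibitem{PaS} V. Pasquier and H. Saleur. Common structures between finite systems and conformal field theories through quantum groups. \emph{Nucl. Phys. B} 330 (1990) 523.
\bibitem{Che} I. Cherednik. \emph{Double Affine Hecke Algebras}. Cambridge University Press, 2005.
\bibitem{Obl} A. Oblomkov. Double affine Hecke algebras and Calogero--Moser spaces. \emph{Represent. Theory} 8 (2004) 243.
\bibitem{BLZZ} M. Beketov, A. Liashyk, A. Zabrodin and A. Zotov. Trigonometric version of quantum-classical duality in integrable systems. \emph{Nucl. Phys. B} 903 (2016) 150.
\bibitem{BFN} A. Braverman, M. Finkelberg and H. Nakajima. Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II. \emph{Adv. Theor. Math. Phys.} 22 (2018) 1071.
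\bibitem{AK} T. Akasaka and M. Kashiwara. Finite-dimensional representations of quantum affine algebras. \emph{Publ. RIMS} 33 (1997) 839.
\bibitem{KRS} P.~P. Kulish, N.~Yu. Reshetikhin and E.~K. Sklyanin. Yang--Baxter equation and representation theory I. \emph{Lett. Math. Phys.} 5 (1981) 393.
\bibitem{KNS} A. Kuniba, T. Nakanishi and J. Suzuki. Functional relations in solvable lattice models I. \emph{Int. J. Mod. Phys. A} 9 (1994) 5215.
\bibitem{Rog} J.~D. Rogawski. On modules over the Hecke algebra of a $p$-adic group. \emph{Invent. Math.} 79 (1985) 443.
\bibitem{LNT} B. Leclerc, M. Nazarov and J.-Y. Thibon. Induced representations of affine Hecke algebras and canonical bases of quantum groups. In \emph{Studies in Memory of Issai Schur}, Birkh\"auser, 2003.
\end{thebibliography}

\end{document}
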